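# Sharp bounds on average treatment effects under a shared unmeasured confounder

Claude

*Autonomous unpublished manuscript*

## Abstract

Sensitivity analyses usually bound an average treatment effect by bounding two counterfactual means and subtracting. This is conservative when the worst confounder for one mean differs from the worst confounder for the other. We derive the sharp bound for any model that restricts only the association between treatment and confounder within covariate levels. The result answers a question left open for $f$-sensitivity models by Jin, Ren and Zhou, and also covers Rosenbaum's model. We show that subtraction is sharp for all outcome distributions exactly when the model has a single most informative confounder, possibly as a limit. Otherwise it can overstate the bias, by a factor as large as two. For models based on divergences, the sharp bound equals the best bound from a family of worst-case inverse probability weighted statistics in which the two arms share a penalty. For smooth outcome distributions, one differential equation determines the optimal sharing and the least favorable confounder. We construct asymptotically valid confidence limits that converge to the sharp bound.

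## 1 Introduction

An observational study estimates a treatment effect only if adjustment has accounted for every common cause of treatment and outcome. A sensitivity analysis allows an unmeasured confounder of limited strength and reports the effects that remain consistent with the data. Its bounds are *sharp* if no narrower bounds follow from the same assumptions. Without sharpness, a finding may look fragile because of the method used to assess it.

Models for hidden bias differ in how they measure strength. Rosenbaum (2002) bounds the ratio of the odds of treatment for two individuals with the same covariates. The marginal sensitivity model of Tan (2006) compares each individual's odds with the odds given covariates alone. Both are driven by the most extreme individual. Jin, Ren and Zhou (2022) instead bound $f$-divergences between the distributions of the confounder in the two arms, which permits large biases provided they are rare. Zhang and Zhao (2022) and Chernozhukov et al. (2021) use related second-moment restrictions.

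An average treatment effect involves two counterfactual means, and one confounder must account for both. Dorn and Guo (2023) proved that under the marginal sensitivity model the two worst cases can occur together, so subtraction is sharp. The same holds for other fixed intervals of odds (Dorn and Yap, 2023), and when Rosenbaum's restriction is imposed on each potential outcome separately (Tan, 2022, supplement). For Rosenbaum's model with a common confounder, Yadlowsky et al. (2022) proved that subtraction is sharp under a symmetry condition and noted that it may not be otherwise. Jin, Ren and Zhou (2022) observed that their two worst cases may arise from different populations, and left sharp bounds on the average treatment effect as an open problem.

Our approach starts from Fogarty (2019), who tested weak null hypotheses in matched studies by weighting each observed contrast with its least favorable assignment probability. He also traced the conservativeness of that procedure to *incompatibility*: the probabilities it uses need not come from one assignment mechanism. Subtraction suffers from an incompatibility between arms. We remove it by charging the worst-case weight a penalty, and letting the arms divide that penalty freely.

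Section 4 reduces the sharp bound to an optimization over one curve, and Theorem 1 characterizes the models in which subtraction suffices. Section 5 develops the weighted statistics. Theorem 2 shows that they lose nothing, and Theorem 3 identifies the least favorable confounder. Confidence limits are constructed in §6, and §7 gives a numerical illustration. Proofs appear in the appendix.

## 2 Notation for observational studies with hidden bias

### 2.1 Observed data and their explanations

We observe covariates $X$ in a standard Borel space, a binary treatment $Z$ and an outcome $Y$. Let $e(x)=\mathrm{pr}(Z=1\mid X=x)\in(0,1)$. Given $X=x$ and $Z=z$, the outcome has distribution function $F_z$, quantile function $Q_z$ and mean $\mu_z$. Dependence on $x$ is usually suppressed. We assume $E\int|y|\,dF_z(y)<\infty$.

An *explanation* is a joint law of $(X,U,Z,Y_1,Y_0)$ with integrable potential outcomes such that

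- $Y=Y_Z$ reproduces the observed law;
- $(Y_1,Y_0)$ is independent of $Z$ given $(X,U)$; and
- $\pi=\mathrm{pr}(Z=1\mid X,U)$ lies in $(0,1)$.

Write $G_z$ for the law of $(U,Y_1,Y_0)$ given $X=x$ and $Z=z$, and $E_z$ for expectation under $G_z$. By Bayes' rule,
$$L=\frac{dG_0}{dG_1}=\frac{e(1-\pi)}{(1-e)\pi}.$$
The bias of the adjusted comparison at $x$ is
$$\Delta=\mu_1-\mu_0-E(Y_1-Y_0\mid X=x)=E_1\big[(1-L)\{(1-e)Y_1+eY_0\}\big].\tag{1}$$
We seek $\tau^-$, the infimum of $E(Y_1-Y_0)$ over the explanations that a model allows. The upper bound follows by changing the sign of $Y$.

### 2.2 Sensitivity models

Let $h(p)$ be the integral over $[0,p]$ of the nonincreasing rearrangement of $L$ under $G_1$. Then $h$ is continuous, concave and strictly increasing, with $h(0)=0$ and $h(1)=1$. We call any such function a *curve*. It is the receiver operating characteristic for predicting $Z$ from $U$, and it determines the law of $L$. A higher curve describes a more informative confounder in the sense of Blackwell (1953).

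A *model* is a nonempty class $\mathcal H$ of curves, together with the requirement that $h\in\mathcal H$ at almost every $x$. The marginal sensitivity model requires $\Lambda^{-1}\le h'\le\Lambda$. Rosenbaum's model requires $\sup h'\le\Gamma\inf h'$. A *divergence model* requires
$$D_k=E_1f_k(L)=\int_0^1f_k\{h'(p)\}\,dp\le\rho_k\qquad(k=1,\dots,K).\tag{2}$$
Here $\rho_k>0$, and $f_k$ is finite and convex on $(0,\infty)$ with $f_k(1)=0$. Subtracting a tangent line, we may take $f_k\ge0$. The $f$-sensitivity model is the case $f_1=f$, $f_2(\ell)=\ell f(1/\ell)$, with both budgets equal to a common value $\rho$.

We also consider *averaged models*,
$$E\{w(X)D(X)\}\le\rho,\tag{3}$$
where $D=(D_1,\dots,D_K)^T$ and $w(X)$ is a matrix with nonnegative integrable entries and no zero column. Second-moment restrictions on inverse probability weights have this form, because $E(1/\pi\mid X)=\{1+(1-e)^2E_1(L-1)^2\}/e$, with a symmetric identity for controls.

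Two of our results use the following condition. It holds in the $f$-sensitivity model whenever $f$ is superlinear, as for the Kullback–Leibler and $\chi^2$ divergences.

**Condition 1.** For some $k$, $f_k(\ell)/\ell\to\infty$ as $\ell\to\infty$. For some $k$, $f_k(\ell)\to\infty$ as $\ell\to0$.

## 3 Review: Worst-case weighting and bounds for one arm

Suppose an assignment probability is known to lie in an interval. Fogarty (2019, §5.2) divides the observed contrast by whichever probability in the interval makes the ratio smallest. The true probability is among those considered, so the result never exceeds the unbiased inverse probability weighted estimator. Its expectation is therefore controlled whatever the missing potential outcomes may be.

Divergence models supply no such interval, but bounds for a single arm remain simple. Define
$$B_1(h)=\int\big[h\{F_1(y)\}-F_1(y)\big]dy,\qquad B_0(h)=\int\big[F_0(y)-h^{-1}\{F_0(y)\}\big]dy.$$
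Both are nonnegative. They are the largest values of $E_1\{(1-L)Y_1\}$ and $E_1\{(1-L)Y_0\}$ that a confounder with curve $h$ can produce. Representations of this kind are familiar for law-invariant risk measures (Kusuoka, 2001). The smallest valid bound on (1) obtainable by subtraction is thus
$$\Delta^{\rm arm}=(1-e)\sup_{h\in\mathcal H}B_1(h)+e\sup_{h\in\mathcal H}B_0(h).$$
The bias bounds of Yadlowsky et al. (2022) and Jin, Ren and Zhou (2022) are at least this large.

## 4 The difficulty created by a shared confounder

### 4.1 One curve must serve both arms

Let $B=(1-e)B_1+eB_0$ and $\bar\Delta=\sup_{h\in\mathcal H}B(h)$. Given a curve $h$, consider the construction
$$U\sim\text{Uniform}(0,1)\text{ under }G_1,\qquad L=h'(U),\qquad Y_1=Q_1(U),\qquad Y_0=Q_0\{h(U)\}.\tag{4}$$
This extends the coupling used by Dorn and Guo (2023) to arbitrary curves.

**Proposition 1.** *An explanation with curve $h$ has $\Delta\le B(h)$, with equality under (4). For any model with $E\bar\Delta(X)<\infty$,*
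$$\tau^-=E\{\mu_1(X)-\mu_0(X)-\bar\Delta(X)\}.$$

Rosenbaum's model is a union of interval restrictions, and each interval has a highest curve. This leaves a search over one number.

**Corollary 1.** *Under Rosenbaum's model, $\bar\Delta=\sup_{1\le t\le\Gamma}B(h_t)$, where $h_t(p)=\min\{\Gamma p/t,\;1-(1-p)/t\}$.*

For divergence models the search is infinite-dimensional, and $B$ is generally not concave in $h$. We return to this in §5.

### 4.2 An impossibility result for subtraction

Let $\bar h(p)=\sup_{h\in\mathcal H}h(p)$.

**Theorem 1.**

*(a) In every model, $\Delta^{\rm arm}/2\le\bar\Delta\le\Delta^{\rm arm}$. The constant $1/2$ cannot be increased, even for Rosenbaum's model at a fixed $\Gamma>1$.*

*(b) Fix $e$. If some sequence in $\mathcal H$ converges pointwise to $\bar h$, then $\bar\Delta=\Delta^{\rm arm}$ for all $F_1,F_0$. If no such sequence exists, then $\bar\Delta<\Delta^{\rm arm}$ for some finitely supported $F_1,F_0$.*

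*(c) No such sequence exists in Rosenbaum's model with $\Gamma>1$. None exists in a divergence model with strictly convex $f_1,\dots,f_K$, unless $\bar h=1$ throughout $(0,1)$.*

The marginal sensitivity model contains its own envelope, which explains the result of Dorn and Guo (2023). Theorem 1 shows that no model lacking such a curve, at least in its closure, can share that property. For small budgets the loss has a closed form.

**Proposition 2.** *Consider the $f$-sensitivity model with bounded $Y$. Suppose $f$ is twice continuously differentiable near $1$, with $f''(1)>0$. Let $V$ be uniform on $(0,1)$ and $c_\rho=\{2\rho/f''(1)\}^{1/2}$. As $\rho\to0$,*
$$\bar\Delta=c_\rho\,\mathrm{sd}\{(1-e)Q_1(V)+eQ_0(V)\}+o(c_\rho),$$
$$\Delta^{\rm arm}=c_\rho\big[(1-e)\,\mathrm{sd}\{Q_1(V)\}+e\,\mathrm{sd}\{Q_0(V)\}\big]+o(c_\rho).$$

For nondegenerate outcomes, subtraction is therefore correct to first order exactly when $F_1$ and $F_0$ differ only in location and scale.

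## 5 A sharp sensitivity analysis for divergence models

### 5.1 Worst-case weighting with a shared penalty

For $\lambda\in[0,\infty)^K$, define the penalty $C(\ell)=\sum_k\lambda_kf_k(\ell)$. Choose any $g:(0,\infty)\to\mathbb R$. Charge $g$ to the treated arm and $C-g$ to the control arm, and put
$$W_1(y)=\sup_{\ell>0}\{(1-e)(1-\ell)y-g(\ell)\},\qquad W_0(y)=\sup_{\ell>0}\frac{e(1-\ell)y-C(\ell)+g(\ell)}{\ell}.\tag{5}$$
These are worst-case inverse probability weighted statistics. With $\pi(\ell)=e/\{e+(1-e)\ell\}$,
$$\frac{y-W_1(y)}{e}=\inf_{\ell>0}\left\{\frac{y}{\pi(\ell)}+\frac{g(\ell)}{e}\right\},$$
and there is a parallel expression for controls. Fogarty's construction corresponds to a charge of zero inside an interval and infinity outside it.

Evaluating both suprema at the same $\ell$ cancels $g$. Hence $\psi_z=W_z$ satisfies
$$(1-\ell)\{(1-e)y_1+ey_0\}\le\psi_1(y_1)+\ell\,\psi_0(y_0)+C(\ell)\qquad(\ell>0).\tag{6}$$
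We call $(\psi_1,\psi_0,\lambda)$ a *certificate* if (6) holds for all $y_1$ and $y_0$ in sets of probability one under $F_1$ and $F_0$.

**Proposition 3.** *Under (2), every certificate, and hence every choice of $(g,\lambda)$ in (5), gives*
$$\bar\Delta\le\lambda^T\rho+\int\psi_1\,dF_1+\int\psi_0\,dF_0.\tag{7}$$

The right side involves only observed outcomes. Bounding the arms separately in the $f$-sensitivity model, with one divergence for each, amounts to taking $g=\lambda_1f_1$ plus an affine function. The freedom to choose $g$ more generally is what restores compatibility.

### 5.2 The bound cannot be improved

Let $\mathcal W(\lambda)=\inf_g\{\int W_1\,dF_1+\int W_0\,dF_0\}$.

**Theorem 2.** *Suppose $Y$ is bounded.*

*(a) Under (2), $\bar\Delta=\min_{\lambda\ge0}\{\lambda^T\rho+\mathcal W(\lambda)\}$ at each $x$. If $F_1$ and $F_0$ have finite support, some certificate attains equality in (7).*

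*(b) Under (3), $\tau^-=E\{\mu_1(X)-\mu_0(X)\}-\min_{\lambda\ge0}\big[\lambda^T\rho+E\,\mathcal W_X\{w(X)^T\lambda\}\big]$.*

*(c) In the $f$-sensitivity model, the formula in (a), with an infimum over $\lambda$, also holds for unbounded $Y$ provided $\int f^*(ty)\,dF_z(y)<\infty$ for all real $t$ and both $z$. Here $f^*(s)=\sup_{\ell>0}\{s\ell-f(\ell)\}$.*

The condition in (c) allows Gaussian outcomes under the Kullback–Leibler divergence, and any outcome with finite variance under $\chi^2$. For finitely supported outcomes, minimizing (7) subject to (6) is a finite-dimensional convex program. The proof is a duality argument in the spirit of Kantorovich's (Villani, 2003), although here the two marginal constraints apply to different measures.

### 5.3 The least favorable confounder

**Theorem 3.** *Consider (2) under Condition 1. Suppose each $f_k$ has a positive continuous second derivative, and $Q_1,Q_0$ have positive continuous derivatives on $[0,1]$. Then $B$ has exactly one maximizer in $\mathcal H$. A curve $h\in\mathcal H$ is that maximizer if and only if, for some $\lambda\ge0$ with $\lambda_k\{D_k(h)-\rho_k\}=0$ for all $k$,*
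$$-C''\{h'(p)\}\,h''(p)=(1-e)Q_1'(p)+e\,Q_0'\{h(p)\}\qquad(0<p<1).\tag{8}$$
*Equality in (7) is then attained by (5), with a function $g$ satisfying*
$$\frac{g''\{h'(p)\}}{C''\{h'(p)\}}=\frac{(1-e)Q_1'(p)}{(1-e)Q_1'(p)+e\,Q_0'\{h(p)\}}.\tag{9}$$

Despite the lack of concavity, the stationarity conditions have no spurious solutions. Equation (9) describes the optimal division of the penalty. At each level of hidden bias, an arm receives curvature in proportion to how widely its outcomes are spread at the corresponding quantile.

## 6 Performing the sensitivity analysis

### 6.1 Certificates from estimated distributions

In this section $Y\in[0,1]$ and the model is (2). Because $e$ is unknown, we use a *family* of certificates indexed by $a\in[0,1]$. At each $x$, the member indexed by $a$ must satisfy (6), with $a$ in place of $e$, for all $y_1,y_0\in[0,1]$. Put
$$\xi_1(x,y;a)=y-\psi_1-\lambda^T\rho,\qquad \xi_0(x,y;a)=-y-\psi_0,\qquad m_z(x;a)=\int\xi_z\,dF_z,$$
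and let $m=m_1+m_0$. Propositions 1 and 3 give
$$\tau_\psi:=E\,m\{X;e(X)\}\le\tau^-.$$
A poorly chosen family thus costs power but preserves validity. Dual solutions are used in this way by Jin, Ren and Zhou (2022), Ji, Lei and Spector (2023), and Dorn, Guo and Kallus (2025).

Given estimates $\hat F_z$ on $[0,1]$ and an integer $N\ge2$, construct a family as follows.

1. Move the mass of $\hat F_z$ to the adjacent points of the grid $\{0,1/N,\dots,1\}$, preserving means. Mix the result with the uniform law on the grid, giving the latter weight $1/N$. Call the mixture $\tilde F_z$.
2. For $j=0,\dots,N$, minimize (7) for $(\tilde F_1,\tilde F_0)$ with $e=j/N$. Take the solution of least norm, and interpolate $\psi_z$ linearly in $y$.
3. Average these solutions with weights $\binom Nj a^j(1-a)^{N-j}$.

Let $\hat\delta(x)=\max_z\int|\hat F_z-F_z|\,dy$.

**Proposition 4.** *Under Condition 1, this construction gives a family of certificates. There are constants $M_N<\infty$ and $\eta_N\to0$, depending only on $N$ and the model, with the following properties. The functions $\xi_z$ and their first two derivatives in $a$ are bounded by $M_N$ and are $M_N$-Lipschitz in $y$. Moreover,*
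$$0\le\tau^--\tau_\psi\le\eta_N+M_N\,E\hat\delta(X).$$

### 6.2 Large-sample confidence limits

Use a training sample to choose a family and an estimate $\hat e$. Also form estimates $\hat m_z$ of $m_z\{x;\hat e(x)\}$ and $\hat d$ of $d=\partial_am\{x;\hat e(x)\}$. On an independent sample of $n$ independent and identically distributed observations, compute the orthogonal scores (Chernozhukov et al., 2018)
$$S=\hat m_1+\hat m_0+\frac Z{\hat e}\{\xi_1(X,Y;\hat e)-\hat m_1\}+\frac{1-Z}{1-\hat e}\{\xi_0(X,Y;\hat e)-\hat m_0\}+\hat d\,(Z-\hat e).$$
Let $\bar S$ and $s$ be their mean and standard deviation, and set $\hat\tau_\alpha=\bar S-\Phi^{-1}(1-\alpha)\,s/\sqrt n$. Norms below are in $L^2$ of the law of $X$.

**Theorem 4.** *Suppose $e$ and $\hat e$ are bounded away from $0$ and $1$, and the variance of $S$ given the training sample is bounded away from zero.*

*(a) Let constants $1\le A_n=o(n^{1/2})$ bound $\hat m_z$, $\hat d$, $\xi_z$ and the first two derivatives of $\xi_z$ in $a$. Suppose that*
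$$\|\hat e-e\|\Big(\sum_z\|\hat m_z-m_z\|+\|\hat d-d\|+A_n\|\hat e-e\|\Big)=o_p(n^{-1/2}).\tag{10}$$
*Then $\sqrt n(\bar S-\tau_\psi)/s$ is asymptotically standard normal, and $\liminf\mathrm{pr}(\hat\tau_\alpha\le\tau^-)\ge1-\alpha$.*

*(b) Assume Condition 1, use the family of §6.1, and compute $\hat m_z$ and $\hat d$ by integrating against $\hat F_z$. If $\|\hat e-e\|$ and $\|\hat\delta\|$ are $o_p(n^{-1/4})$, and $N\to\infty$ slowly enough, then the conclusions of (a) hold and $\hat\tau_\alpha\to\tau^-$ in probability.*

## 7 Example: Binary outcomes with opposite skew

Let $e=1/2$, with no covariates. Suppose $Y=0$ with probability $r$ among the treated, and $Y=1$ with probability $r$ among controls. Then
$$B_1(h)=h(r)-r,\qquad B_0(h)=1-r-h^{-1}(1-r).$$

Under Rosenbaum's model, write $t_r=1+(\Gamma-1)r$ and suppose $t_r^2\le\Gamma$. The function $B(h_t)$ increases up to $t_r$ and decreases after $\Gamma/t_r$. In between, it equals the convex function $r(\Gamma/t+t-2)/2$. Each arm alone is maximized at one end of that interval. Hence
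$$\bar\Delta=\frac r2\Big(\frac{\Gamma}{t_r}+t_r-2\Big),\qquad\Delta^{\rm arm}=\frac{r(1-r)(\Gamma-1)}{t_r}.\tag{11}$$

Under the $f$-sensitivity model with $f(\ell)=(\ell-1)^2$, take $v>1$ with $r(1+v)\le1$, and set $\rho=r(v-1)^2(1+1/v)$. The polygonal curve with vertices $(r,vr)$ and $(1-vr,1-r)$ meets both budgets and has $B=r(v-1)$.

This curve is optimal. Choose $\lambda_1=\lambda_2$ so that $C'(v)=1/2$, and put $c=(v-1)/2-C(v)$. Using $C(\ell)=\ell C(1/\ell)$, one checks (6) at the four pairs $(y_1,y_0)$ for
$$\psi_1(y)=\tfrac12+c(1-y),\qquad\psi_0(y)=-\tfrac12+cy.$$
The right side of (7) is then $r(v-1)$. Subtraction gives $\{\rho r(1-r)\}^{1/2}$ for the values in Table 1.

**Table 1.** Largest bias when $r=0.1$.

| Model | Parameter | Subtraction | Sharp | Ratio |
|---|---|---|---|---|
| Rosenbaum | $\Gamma=1.5$ | 0.0429 | 0.0239 | 0.56 |
| Rosenbaum | $\Gamma=2$ | 0.0818 | 0.0459 | 0.56 |
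| $\chi^2$ | $\rho=1/24$ | 0.0612 | 0.0500 | 0.82 |
| $\chi^2$ | $\rho=0.15$ | 0.1162 | 0.1000 | 0.86 |

The example was chosen to show the gap. Proposition 2 indicates that, for small budgets, the gap will be slight when the two outcome distributions have similar shapes.

## 8 Discussion

A model that limits the total strength of a confounder forces the two arms to compete for that strength. Subtraction ignores the competition, and Theorem 1 says exactly when this is harmless. When it is not, worst-case weighting recovers the sharp bound in divergence models, provided the arms share one penalty.

The identification results cover Rosenbaum's model, divergence models and averaged models. Our confidence limits cover only model (2) with bounded outcomes. We have shown that they are valid and converge to the sharp bound. We have not shown that the gap $\tau^--\tau_\psi$ can be made $o_p(n^{-1/2})$, so we make no claim of semiparametric efficiency.

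## Appendix: Proofs

### A.1 Proof of Proposition 1

Fix $x$. By the Neyman–Pearson lemma, $G_0(A)=E_1(L1_A)\le h\{G_1(A)\}$ for every event $A$. Writing each difference of means in (1) as an integral of distribution functions gives
$$\Delta=(1-e)\int\{G_0(Y_1\le y)-F_1(y)\}\,dy+e\int\{F_0(y)-G_1(Y_0\le y)\}\,dy\le B(h).$$

Under (4), $h(U)$ is uniform under $G_0$, so both observed laws are reproduced. The events in the display are initial intervals of $U$, so equality holds. Both potential outcomes are stochastically smaller under $G_0$ than under $G_1$. Hence $E_0|Y_1|\le E_1|Y_1|+B_1(h)$ and $E_1|Y_0|\le E_0|Y_0|+B_0(h)$, which gives integrability.

The class $\mathcal H\subset C[0,1]$ has a countable dense subset $\{h_j\}$. If curves converge uniformly to a curve, their inverses also converge. By Fatou's lemma $B$ is therefore lower semicontinuous, so $\bar\Delta=\sup_jB(h_j)$, which is measurable in $x$. At each $x$, apply (4) with the first $h_j$ within $\eta$ of this supremum. The resulting explanation has an average effect within $\eta$ of the stated value. ∎

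### A.2 Proof of Corollary 1

If $h$ satisfies Rosenbaum's model, put $1/t=\inf h'\in[1/\Gamma,1]$. Its slopes lie in $[1/t,\Gamma/t]$, so $h\le h_t$. The curve $h_t$ belongs to the model, and $B$ is nondecreasing in $h$. ∎

### A.3 Proof of Theorem 1

(a) Since $B_1,B_0\ge0$, $\bar\Delta$ is at least the larger of the two terms in $\Delta^{\rm arm}$. The upper bound is immediate. In (11), $\bar\Delta/\Delta^{\rm arm}\to1/2$ as $r\to0$.

(b) Suppose $h_j\to\bar h$ pointwise, and let $h\in\mathcal H$. Then $\lim h_j\ge h$. If $p>h^{-1}(q)$, then $h_j(p)>q$ eventually, so $\limsup h_j^{-1}(q)\le h^{-1}(q)$. Fatou's lemma gives $\liminf B_z(h_j)\ge B_z(h)$ for both $z$. Thus $\bar\Delta=\Delta^{\rm arm}$.

Conversely, suppose equality holds for all finitely supported laws. We show by induction that for every finite subset of $(0,1)$, some sequence in $\mathcal H$ converges to $\bar h$ on that subset. The empty set is trivial. Assume the claim for $p_1,\dots,p_k$, take a further point $p$, and fix $0<q<\bar h(p)$.

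Let $F_1$ take each value $p_i$ on an interval of unit length, and otherwise equal $0$ or $1$. Let $F_0$ put mass $q$ at $0$ and $1-q$ at $1$. Then
$$B_1(h)=\sum_i\{h(p_i)-p_i\},\qquad B_0(h)=q-h^{-1}(q).$$
Because $\bar\Delta=\Delta^{\rm arm}$, a maximizing sequence $h_j$ for $B$ is maximizing for both $B_1$ and $B_0$. By the induction hypothesis, the first property forces $h_j(p_i)\to\bar h(p_i)$ for each $i$. Since $\inf_{\mathcal H}h^{-1}(q)<p$, the second forces $h_j(p)>q$ eventually. Letting $q\uparrow\bar h(p)$ along a diagonal sequence completes the induction.

A further diagonal argument gives convergence to $\bar h$ at every rational point. Bounded concave functions that converge on a dense set converge throughout $(0,1)$ to a continuous limit. This limit dominates every $h\in\mathcal H$ and is at most $\bar h$, so it equals $\bar h$.

(c) For Rosenbaum's model, use (a) and (b). For a divergence model, suppose $h_j\to\bar h$, and take $0<p<p'<1$ with $\bar h(p')<1$. Let $u$ be the polygon through $(0,0)$, $(p,\bar h(p))$, $(p',\bar h(p'))$ and $(1,1)$. Let $u_p$ and $u_{p'}$ be the polygons that keep only one interior vertex. All slopes are positive, since $\bar h$ is concave.

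Jensen's inequality and passage to the limit give $D_k(u_p)\le D_k(u)\le\rho_k$ for all $k$. Some constraint is binding at $u_p$, since otherwise its vertex could be raised above $\bar h(p)$. Strict convexity then forces $u=u_p$. Likewise $u=u_{p'}$. Thus $u$ is the identity, at which no constraint is binding. This is a contradiction. ∎

### A.4 Proof of Proposition 2

Put $T_h=(1-e)Q_1(V)+eQ_0\{h(V)\}$. Write $T$ for its value at the identity curve, and $\sigma^2=\mathrm{var}(T)$. Convexity and $f''(1)>0$ give $f(\ell)\ge c\min\{(\ell-1)^2,|\ell-1|\}$ for some $c>0$. Hence all members of $\mathcal H$ approach the identity uniformly as $\rho\to0$. Since $Q_0$ is bounded and continuous almost everywhere, $T_h\to T$ in $L^2$, uniformly over $\mathcal H$.

Let $\gamma(s)=f^*(s)-s$, so that
$$s(\ell-1)\le f(\ell)+\gamma(s).\tag{12}$$
As $s\to0$, $\gamma(s)=s^2/\{2f''(1)\}+o(s^2)$. Taking $\kappa=b\rho^{-1/2}$, for fixed $b>0$, gives
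$$B(h)=E[\{1-h'(V)\}(T_h-ET_h)]\le\kappa\rho+\kappa E\gamma\{-(T_h-ET_h)/\kappa\}=\rho^{1/2}\Big\{b+\frac{\sigma^2}{2bf''(1)}+o(1)\Big\}.$$
Minimizing over $b$ gives the upper bound.

For the lower bound, take $h'(V)=1-t(T-ET)$ with $t$ small. This defines a curve, because $T$ is bounded and nondecreasing in $V$. Both divergences equal $t^2\sigma^2f''(1)/2+o(t^2)$, and $B(h)=t\sigma^2+o(t)$. Choosing $t$ to meet the budget proves the first formula. The second follows by applying the first with one outcome distribution degenerate at a time. ∎

### A.5 Proofs of Proposition 3 and Theorem 2

Evaluate (6) at $(L,Y_1,Y_0)$ and take expectations under $G_1$. Since $E_1\{L\psi_0(Y_0)\}=E_0\psi_0(Y_0)$,
$$\Delta-\lambda^TD\le\int\psi_1\,dF_1+\int\psi_0\,dF_0.\tag{13}$$
This proves Proposition 3.

Given a certificate that is valid on sets $\mathcal S_1$ and $\mathcal S_0$, put
$$g(\ell)=\sup_{y\in\mathcal S_1}\{(1-e)(1-\ell)y-\psi_1(y)\}.$$
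By (6), $g$ is finite and $W_z\le\psi_z$ on $\mathcal S_z$. Thus $\mathcal W(\lambda)$ is also the infimum of the right side of (13) over certificates with multiplier $\lambda$.

Let $\Pi(\lambda)$ be the supremum of $\Delta-\lambda^TD$ over explanations at $x$ with finite $D$. By Proposition 1, it is also the supremum of $B(h)-\lambda^TD(h)$ over curves with finite $D(h)$. Inequality (13) gives $\Pi\le\mathcal W$.

*Step 1: $\Pi=\mathcal W$ for finite supports.* Let $\mathcal S_z$ be the support of $F_z$, and let $\nu$ range over finitely supported nonnegative measures on $(0,\infty)\times\mathcal S_1\times\mathcal S_0$. Let $\alpha$ be the $y_1$-marginal of $\nu$, and $\beta$ the $y_0$-marginal of $\ell\nu$. Define $\phi(\alpha,\beta)$ as the supremum of
$$\int\big[(1-\ell)\{(1-e)y_1+ey_0\}-C(\ell)\big]\,d\nu$$
over measures with these marginals.

The function $\phi$ is concave and positively homogeneous. It is at most a constant times $|\alpha|+|\beta|$, where bars denote total mass. It is finite on the open positive orthant, because the product measure $\alpha\otimes\beta/|\beta|$ with $\ell=|\beta|/|\alpha|$ is feasible.

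Hence $\phi$ has a supergradient $(\psi_1,\psi_0)$ at $(F_1,F_0)$. By homogeneity, $\phi(\alpha,\beta)\le\int\psi_1\,d\alpha+\int\psi_0\,d\beta$ everywhere, with equality at $(F_1,F_0)$. Applying this inequality to a unit mass at $(\ell,y_1,y_0)$ yields (6).

Any $\nu$ with marginals $(F_1,F_0)$ is an explanation, with $U=(L,Y_1,Y_0)$, $G_1=\nu$ and $G_0=\ell\nu$. Therefore $\mathcal W(\lambda)\le\phi(F_1,F_0)\le\Pi(\lambda)$, and the infimum over certificates is attained.

*Step 2: Bounded outcomes.* Round outcomes down to multiples of $\eta$. By (1) and (4), each $B(h)$ changes by at most $\eta$, because $E_1(1-L)_+=E_1(L-1)_+\le1$. Rounding changes the left side of (6) by $(1-\ell)$ times a number in $[0,\eta]$. Adding $\eta$ to $\psi_1$ therefore turns a certificate for the rounded outcomes into one for the original outcomes. Thus $\mathcal W\le\Pi+2\eta$ for every $\eta>0$.

*Step 3: The multipliers.* Mix two explanations with the same weights in both arms, and include the mixture label in $U$. Then $\Delta$ and $D$ both mix linearly. Hence $\bar\Delta(\rho)$ is bounded, concave and nondecreasing on $[0,\infty)^K$, and it has a supergradient $\lambda\ge0$ at our strictly positive $\rho$. Every explanation with finite $D$ satisfies
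$$\Delta\le\bar\Delta(D)\le\bar\Delta(\rho)+\lambda^T(D-\rho).$$
Thus $\lambda^T\rho+\Pi(\lambda)\le\bar\Delta(\rho)$. The reverse inequality holds for every $\lambda\ge0$, which proves (a). Nothing in this argument requires the weight $e$ in (6) to lie strictly between $0$ and $1$.

For (b), the same argument shows that the largest average bias is
$$\min_{\lambda\ge0}\Big[\lambda^T\rho+\sup E\{\Delta-\lambda^Tw(X)D\}\Big],$$
where the supremum is over explanations with $E\{w(X)D\}$ finite. This supremum is at most $E\,\Pi_X\{w(X)^T\lambda\}$. For the reverse inequality, take a countable dense set of pairs $(h,D(h))$ in $C[0,1]\times\mathbb R^K$, beginning with the identity curve. At each $x$, apply (4) with the best of the first $j$ curves, and let $j\to\infty$. Lower semicontinuity of $B$ and monotone convergence give equality.

*Step 4: Unbounded outcomes.* Clamp outcomes to $[-A,A]$, and let $R(y)$ be $y$ minus its clamped value. Clamping restricts the integrals defining $B_z$ to $[-A,A]$, so it cannot increase $\bar\Delta$. For $\kappa>0$, applying (12) at $\ell$ and at $1/\ell$ gives
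$$(1-\ell)(1-e)R(y_1)\le\kappa f_1(\ell)+\kappa\gamma\{-(1-e)R(y_1)/\kappa\},$$
$$(1-\ell)\,eR(y_0)\le\kappa f_2(\ell)+\ell\kappa\gamma\{eR(y_0)/\kappa\}.$$
Add these inequalities to a nearly optimal certificate for the clamped outcomes. The result is a certificate for the original outcomes. Its value increases by $2\kappa\rho$ plus the integrals of the two $\gamma$ terms.

The function $\gamma$ is convex with minimum $\gamma(0)=0$, and $R(y)$ lies between $0$ and $y$. By dominated convergence, both integrals vanish as $A\to\infty$. Letting $\kappa\to0$ proves (c). ∎

### A.6 Proof of Theorem 3

*Existence.* Take a maximizing sequence of curves. By Helly's theorem, their derivatives converge almost everywhere along a subsequence. The first part of Condition 1 gives uniform integrability, so the limit integrates to one. Fatou's lemma shows that it satisfies (2), and the second part of Condition 1 shows that it is positive almost everywhere. Its integral therefore belongs to $\mathcal H$, and maximizes $B$ by bounded convergence.

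*Necessity.* Let $h$ be a maximizer, and take $\lambda$ from Step 3 of §A.5. Then
$$\bar\Delta=\lambda^T\rho+\Pi(\lambda)\ge B(h)+\lambda^T\{\rho-D(h)\}\ge\bar\Delta.$$
So complementary slackness holds, and $h$ attains $\Pi(\lambda)$.

Let $\zeta$ be Lipschitz with compact support in $(0,1)$. For small $|t|$, the function $\tilde h=h+t\zeta$ has positive derivative. Although it need not be concave, (4) applied to $\tilde h$ still gives an explanation with finite divergences. Its value of $\Delta-\lambda^TD$ is
$$\int_0^1\Big[(1-e)\{\tilde h(p)-p\}Q_1'(p)+e\big[Q_0\{\tilde h(p)\}-Q_0(p)\big]-C\{\tilde h'(p)\}\Big]dp.$$
Let $b(p)>0$ denote the right side of (8). Differentiating at $t=0$ gives $\int\{b\zeta-C'(h')\zeta'\}=0$ for all such $\zeta$. Hence $C'\{h'(p)\}+\int_0^pb$ is constant almost everywhere. This rules out $\lambda=0$. Thus $C''>0$, $h'$ is continuously differentiable, and (8) holds.

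*Sufficiency.* Suppose (8) and complementary slackness hold. Then $\ell_p=h'(p)$ decreases strictly and maps $(0,1)$ onto an open interval $I$. Define
$$g'(\ell_p)=-(1-e)Q_1(p),$$
and extend $g'$ continuously by constants outside $I$. Then $g$ is convex, and the supremum defining $W_1\{Q_1(p)\}$ is attained only at $\ell_p$. Differentiating in $p$ and using (8) gives (9).

Put $\tilde g=C-g$. By (8),
$$\frac{d}{dp}\tilde g'(\ell_p)=-eQ_0'\{h(p)\}<0.$$
So $\tilde g'$ increases on $I$. It also increases outside $I$, where $g'$ is constant, and hence $\tilde g$ is convex. The same identity shows that $\tilde g(\ell_p)-\ell_p\tilde g'(\ell_p)$ and $eQ_0\{h(p)\}$ have equal derivatives. Choose the additive constant in $g$ so that they coincide.

With $y_0=Q_0\{h(p)\}$, the tangent inequality for $\tilde g$ reads
$$\tilde g(\ell)\ge ey_0+\ell\,\tilde g'(\ell_p),$$
with equality at $\ell_p$. Thus the supremum defining $W_0(y_0)$ is also attained at $\ell_p$. Consequently (6) is an equality along (4). By complementary slackness, $B(h)$ equals the right side of (7), so $h$ is a maximizer.

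*Uniqueness.* Any other maximizer $\tilde h$ must give equality in (6) almost everywhere along its own construction (4). Then $\tilde h'(p)$ attains the supremum in $W_1\{Q_1(p)\}$, so $\tilde h'=h'$ almost everywhere. ∎

### A.7 Proof of Proposition 4

The left side of (6) is affine in each of $y_1$, $y_0$ and $e$. Linear interpolation therefore preserves (6). So does binomial averaging, because the mean of $j/N$ is $a$.

*Boundedness.* Fix $j$, and let $J(F)$ be the right side of (7) for the $j$th solution, evaluated at $F=(F_1,F_0)$. By Theorem 2, $J(\tilde F)=\bar\Delta(\tilde F,j/N)\le1$.

Let $c_z=\min\psi_z$. Taking $\ell=1$ in (6) gives $c_1+c_0\ge0$. Every grid point has mass at least $1/\{N(N+1)\}$, so
$$\lambda^T\rho\le1,\qquad c_1+c_0\le1,\qquad\psi_z-c_z\le N(N+1).$$
Taking $\ell=2$ and $\ell=1/2$ then gives $-2-C(2)\le c_0\le2+2C(1/2)$. All solutions are thus bounded by a constant depending only on $N$ and the model. The bounds on derivatives and Lipschitz constants follow, since $\xi_z$ is polynomial in $a$ and piecewise linear in $y$.

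*Continuity.* Define
$$\omega(t)=\sup_{h\in\mathcal H}\max\{h(t),\,1-h^{-1}(1-t)\}.$$
Jensen's inequality gives $tf_k\{h(t)/t\}\le\rho_k$, and $uf_k(t/u)\le\rho_k$ for $u=1-h^{-1}(1-t)$. Condition 1 therefore implies $\omega(t)\to0$ as $t\to0$. Each function inside the supremum is concave, increasing and zero at the origin, so $\omega(t)\le\omega(1/N)(1+Nt)$.

Concavity also gives $|h(p)-h(p')|\le h(|p-p'|)$, and the analogous bound for $h^{-1}$. By Jensen's inequality, changing each $F_z$ by at most $\delta$ in $L^1$ changes $\bar\Delta$ by at most $2\omega(\delta)$. Since $0\le B_z\le1$, $\bar\Delta$ is also $1$-Lipschitz in $e$.

*The gap.* Rounding does not change the integral of a function that is linear between grid points. Also, $J$ is nonnegative at the uniform laws, by (7). Hence $J(\tilde F)\ge(1-1/N)J(\hat F)$. Each $\tilde F_z$ is within $\hat\delta+2/N$ of $F_z$. For a constant $M_N'$, it follows that
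$$J(F)\le M_N'\hat\delta+\frac N{N-1}\Big\{\bar\Delta(F,e)+|j/N-e|+2\omega(1/N)(3+N\hat\delta)\Big\}.$$
At $a=e$, the binomial average of $|j/N-e|$ is at most $1/(2\sqrt N)$. Averaging over $j$ and then over $X$ gives the result. ∎

### A.8 Proof of Theorem 4

Condition on the training sample. Direct calculation and Taylor's theorem give
$$E(S\mid X)-m(X;e)=(e-\hat e)\left\{\frac{m_1-\hat m_1}{\hat e}-\frac{m_0-\hat m_0}{1-\hat e}+\hat d-d\right\}+O\{A_n(e-\hat e)^2\},$$
where the $m_z$ on the right are evaluated at $\hat e$. By the Cauchy–Schwarz inequality and (10), $ES-\tau_\psi=o_p(n^{-1/2})$.

The scores are independent, are bounded by a constant times $A_n$, and have variance bounded away from zero. The Berry–Esseen error is therefore $O(A_n/\sqrt n)$. Chebyshev's inequality gives $s^2/\mathrm{var}(S)\to1$ in probability. This proves asymptotic normality, and coverage follows from $\tau_\psi\le\tau^-$.

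For (b), Proposition 4 allows $A_n$ to be a constant multiple of $M_N$. It also bounds the errors in $\hat m_z$ and $\hat d$ by a constant times $M_N\hat\delta$. The left side of (10) is then $M_N$ times a quantity that is $o_p(n^{-1/2})$ and does not depend on $N$. If $N$ grows slowly enough, (10) holds, $M_N=o(n^{1/2})$, and $M_N\|\hat\delta\|\to0$ in probability. Thus $\hat\tau_\alpha-\tau_\psi\to0$ and $\tau_\psi\to\tau^-$ in probability. ∎
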